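\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\neck}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}

\title{A short solution to a combinatorial generation problem of Knuth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knuth asked whether the bitstrings with $n+1$ zeros and $n+1$ ones can be listed cyclically, each step swapping the first bit with a later one, so that the sequence of swap positions consists of $2n+1$ successive translates of one block.
Merino, Mi\v{c}ka and M\"utze proved that this is possible, and that the translation may be by any number coprime to $2n+1$.
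We give a short self-contained proof of their theorem, in which one argument covers all $n\geq 2$.
A variant of the construction gives a short proof of their second result, that such a listing can be generated in time $\cO(n)$ per bitstring with $\cO(n)$ memory.
\end{abstract}

\maketitle

\section{Introduction}

A basic task in combinatorial computing is to run through all objects of a given kind, such as subsets, permutations or trees.
This is often done with a \emph{Gray code}, a listing in which each object arises from its predecessor by a small change; see \cite{Knu11,Mut23}.
This paper concerns a Gray code for subsets in which the changes are very restricted and must also follow a periodic pattern.

\subsection{The middle levels conjecture}

An \emph{$(n+1,n+1)$-combination} is a bitstring with $n+1$ zeros and $n+1$ ones.
We number its positions $0,\ldots,2n+1$.
A \emph{star transposition} swaps the bit in position~$0$ with a complementary bit in some position $i\in\{1,\ldots,2n+1\}$.
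For a cyclic listing by star transpositions, these positions~$i$ form the \emph{flip sequence}.
Havel~\cite{Hav83} and Buck and Wiedemann~\cite{BW84} conjectured that all $(n+1,n+1)$-combinations can be listed in this way.
This is the \emph{middle levels conjecture}, proved by M\"utze~\cite{Mut16}.

\subsection{Knuth's stronger conjecture}

Knuth \cite[Section~7.2.1.3, Problem~56]{Knu11} asked for a listing whose flip sequence splits into $2n+1$ blocks, each arising from the previous one by adding~$1$ to all entries modulo $2n+1$.
For $n=1$, the flip sequence $21\;32\;13$ applied to $1100$ is an example.
Merino, Mi\v{c}ka and M\"utze~\cite{MMM22} solved this problem for all~$n$.

\subsection{Our results}

Our main contribution is a short proof of their theorem in its general form.

\begin{theorem}[\cite{MMM22}]
\label{thm:star}
Let $n\geq 1$, and let $s\in\{1,\ldots,2n\}$ be coprime to $2n+1$.
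The $(n+1,n+1)$-combinations have a cyclic listing by star transpositions with a flip sequence $(\alpha_0,\alpha_1,\ldots,\alpha_{2n})$ in which, for every~$i$, the block $\alpha_i$ arises from $\alpha_0$ by adding $i\cdot s$ to all entries modulo $2n+1$.
\end{theorem}

The proof relies on no outside results.
With one more idea we also recover the algorithmic version.

\begin{theorem}[\cite{MMM22}]
\label{thm:algo}
Given $n$ and $s$, a listing as in Theorem~\ref{thm:star} can be generated in time $\cO(n)$ per combination and with $\cO(n)$ memory, after an initialization that takes time $\cO(n^2)$.
\end{theorem}

\subsection{Related work}

The proof of the middle levels conjecture was shortened by Gregor, M\"utze and Nummenpalo~\cite{GMN18}, and then reduced to two pages by M\"utze~\cite{Mut24}.
These proofs do not give the symmetry that Knuth asked for.
In~\cite{Mut24}, the gluing operations are kept apart by comparing the amounts by which the bitstrings involved are rotated, and this information is lost when one works modulo rotation.
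The only other treatment of Theorem~\ref{thm:star} that we know is Dejter's survey~\cite{Dej24}, which follows the lemmas of~\cite{MMM22} in a different encoding.

Lifting a Hamilton cycle from a quotient graph is a standard technique, and so is the use of a double edge to make the lift connected when the group has prime order; see Alspach~\cite{Als89}, and Dzoba~\cite{Dzo26} for a recent application to necklaces.

\subsection{Proof ideas}

As in~\cite{MMM22}, we look for a Hamilton cycle through the rotation classes (necklaces) of the two middle levels of the $(2n+1)$-cube, such that one trip around the cycle rotates the starting string by an amount coprime to $2n+1$.
We start from a family of disjoint cycles, glue them together, and finally correct the amount of rotation at some double edges, called switches.

The building blocks are not new.
The cycle family comes from the lexical matchings of Kierstead and Trotter~\cite{KT88}, and we describe it as in~\cite{Mut24}.
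The gluing operation, and the idea of moving leaves until a tree becomes a star, are from \cite{GMN18,MMM22,Mut24}.
The switches are from~\cite{MMM22}, as is the reduction to a single value of~$s$, which is credited there to a referee.
What we change is how these blocks are put together.

\subsubsection{Gluing one cycle at a time}

The gluing operation is lopsided: it needs a path of six edges on one cycle, but only a single edge on the other.
We grow one long cycle, and always take the path from a cycle that has not been touched yet.
It only remains to see that the single edge is still present, and for this it is enough to look at the second bit of a Dyck word.
This replaces the analysis of compatible, interleaved and nested gluing cycles in~\cite{MMM22}.
As there are no conflicts to avoid, lexicographic order replaces the spanning tree built there from centroids and potentials.

\subsubsection{Controlling the shift one prime at a time}

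We treat the prime factors of $2n+1$ in decreasing order, with at most one switch for each.
This works without knowing the sign with which a switch acts.
It also never calls for the switch with shift~$3$, the only one of our family that gluing could destroy.
Hence we need neither the switch with shift~$2$ from~\cite{MMM22}, nor the separate arguments given there for $n\leq 3$, for $4\leq n\leq 10$, and for three cases with $n\geq 11$.

\subsubsection{Efficient computation}

An algorithm must know the total rotation in advance.
As observed in~\cite{MMM22}, it equals the Catalan number~$C_n$ if no leaf is moved twice in succession.
This is arranged there by a parity rule with exceptions that involve ten special trees.
We allow the mirror image of the gluing operation as well, and then a parity rule without exceptions suffices.

\subsection{Outline of this paper}

Section~\ref{sec:prel} reduces the problem to the necklace graph.
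The cycles are defined in Section~\ref{sec:cycles} and glued in Section~\ref{sec:gluing}.
Section~\ref{sec:switch} completes the proof of Theorem~\ref{thm:star}.
Section~\ref{sec:algo} is needed only for Theorem~\ref{thm:algo}.

\section{Preliminaries}
\label{sec:prel}

Throughout, $m:=2n+1$, and we assume $n\geq 2$ unless stated otherwise.

\subsection{Necklaces and Dyck words}

We write $X\sim Y$ if the bitstrings $X$ and~$Y$ differ in exactly one bit.
This relation defines the \emph{middle levels graph}~$M_n$ on the strings of length~$m$ with $n$ or $n+1$ ones.
Their positions $1,\ldots,m$ are taken modulo~$m$.
Let $\sigma$ be the rotation that moves the last bit to the front.
The \emph{necklace} $\neck{X}$ is the set of all rotations of~$X$.
The \emph{necklace graph}~$N_n$ is the simple graph on the necklaces of the vertices of~$M_n$, in which $\neck{X}$ and $\neck{Y}$ are adjacent whenever $X\sim Y$.

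The \emph{excess} of a string is its number of ones minus its number of zeros.
A \emph{Dyck word} is a string of excess~$0$ with no prefix of negative excess, that is, a string of matched brackets in which $1$ opens and $0$ closes.
Let $D$ be the set of all Dyck words, including the empty one, and let $D_n$ consist of those of length~$2n$.
For $x\in D_n$ we put
\[
a(x):=\neck{x0},\qquad b(x):=\neck{x1}=\neck{1x}.
\]
The following is the classical cycle lemma~\cite{DM47}.

\begin{lemma}
\label{lem:cycle}
Every vertex of~$N_n$ consists of $m$ strings, and exactly one of them has the form $x0$ or $x1$ with $x\in D_n$.
\end{lemma}

\begin{proof}
A vertex of~$M_n$ has excess $\pm1$.
It is therefore not a proper power, and it has $m$ distinct rotations.
A string of excess~$-1$ has the form $x0$ if and only if no proper prefix has negative excess.
Exactly one rotation of any given string of excess~$-1$ has this property, namely the one that starts after the shortest prefix of minimum excess.
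Reversing and complementing shows that a string of excess~$+1$ has exactly one rotation of the form~$1x$, and hence exactly one of the form~$x1$.
\end{proof}

We call this string the \emph{representative} of the necklace.

\subsection{Shifts and lifting}

A \emph{step} is an edge of~$N_n$ with a direction.
The step from the necklace with representative~$r$ to the one with representative~$r'$ \emph{admits the shift} $j\in\mathbb{Z}_m$ if $r\sim\sigma^j(r')$.
In this case the opposite step admits the shift~$-j$.
Every step admits at least one shift.

\begin{lemma}
\label{lem:lift}
Suppose that for each step of a directed Hamilton cycle in~$N_n$ we can choose an admissible shift, such that the sum~$t$ of these shifts is coprime to~$m$.
Then Theorem~\ref{thm:star} holds for this~$n$ and all~$s$.
\end{lemma}

\begin{proof}
Let $L$ be the length of the cycle.
Going around it repeatedly, let $r_0,r_1,\ldots$ be the representatives and $j_1,j_2,\ldots$ the chosen shifts, so that $r_{i-1}\sim\sigma^{j_i}(r_i)$.
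The strings $X_i:=\sigma^{j_1+\cdots+j_i}(r_i)$ satisfy
\[
X_{i-1}\sim X_i\qquad\text{and}\qquad X_{i+L}=\sigma^t(X_i).
\]
As $t$ is coprime to~$m$, the strings $X_i,X_{i+L},\ldots,X_{i+(m-1)L}$ are the $m$ members of~$\neck{r_i}$, and $X_{mL}=X_0$.
So $(X_0,\ldots,X_{mL-1})$ is a Hamilton cycle in~$M_n$, and advancing by $L$ steps adds $t$ to the flipped position.

Let $c:=st^{-1}$, a unit of~$\mathbb{Z}_m$.
In every string, move the bit in position~$i$ to position~$ci$, for all~$i$.
We obtain a Hamilton cycle in~$M_n$ in which advancing by $L$ steps adds $ct=s$ to the flipped position.
Finally, prefix $1$ to the strings with $n$ ones and $0$ to the others.
This is a bijection onto the $(n+1,n+1)$-combinations, and it turns a flip of position~$i$ into the swap of positions $0$ and~$i$.
\end{proof}

\section{The basic cycles}
\label{sec:cycles}

In this section we partition the vertices of~$N_n$ into cycles.
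Every nonempty Dyck word can be written uniquely as $1u0v$ with $u,v\in D$, and also uniquely as $u1v0$ with $u,v\in D$.
Therefore
\[
\rho(1u0v):=u1v0
\]
defines a permutation of~$D_n$.
It deletes the first bit, turns the matching~$0$ into a~$1$, and appends a~$0$.
For $w\in D_{n-1}$ we have
\begin{equation}
\label{eq:leaf}
\rho(10w)=1w0,\qquad \rho(1w0)=w10.
\end{equation}
In particular, $S:=\{(10)^n,\,1(10)^{n-1}0\}$ is an orbit of~$\rho$ of size~$2$.

\begin{lemma}
\label{lem:size}
Every orbit of~$\rho$ other than~$S$ has at least three elements.
\end{lemma}

\begin{proof}
If a word starts with~$11$, then $\rho$ shortens its initial run of ones.
So every orbit contains a word~$10w$.
If the orbit has size at most~$2$, then $10w=w10$ by~\eqref{eq:leaf}, which forces $w=(10)^{n-1}$.
\end{proof}

For $x=1u0v\in D_n$ we have $x1\sim x0$ and $x0=1u0v0\sim 1u1v0=\sigma(\rho(x)1)$.
Hence $N_n$ contains the edges
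\[
g(x):=\{b(x),a(x)\}\qquad\text{and}\qquad e(x):=\{a(x),b(\rho(x))\}.
\]
These $2|D_n|$ edges are distinct, by Lemma~\ref{lem:cycle} and because $\rho$ has no fixed point.
If $x$ lies in an orbit~$O$ of size~$\lambda$, and $a_i:=a(\rho^i(x))$ and $b_i:=b(\rho^i(x))$, then the edges belonging to the words in~$O$ form the cycle
\begin{equation}
\label{eq:F}
F(O):=(b_1,a_1,b_2,a_2,\ldots,b_\lambda,a_\lambda).
\end{equation}
By Lemma~\ref{lem:cycle}, each vertex of~$N_n$ lies on exactly one of these \emph{basic cycles}.

\section{Gluing the basic cycles}
\label{sec:gluing}

In this section we join the basic cycles to a Hamilton cycle.
A \emph{gluing pair} is a pair $(x,y)$ of words in~$D_n$ of the form
\[
x=110u0v,\qquad y=101u0v,\qquad\text{with } u,v\in D.
\]
Each of the two words determines the other.
The next lemma turns the basic cycle of~$x$ into a detour for the edge~$e(y)$.

\begin{lemma}
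\label{lem:path}
Let $(x,y)$ be a gluing pair, and suppose that the orbit~$O$ of~$x$ is not~$S$ and does not contain~$y$.
Then $N_n$ contains a path~$P(x)$ between the two ends of~$e(y)$ whose inner vertices are exactly the vertices of~$F(O)$, and which uses all edges of~$F(O)$ except possibly $e(x)$ and $g(\rho^3(x))$.
Moreover, $\rho^3(x)$ ends with~$10$.
\end{lemma}

\begin{proof}
Put $w:=u1v0$.
Then $\rho(x)=10w$, and \eqref{eq:leaf} gives $\rho^2(x)=1w0$, $\rho^3(x)=w10$ and $\rho(y)=11u0v0$.
We have $\lambda\geq 3$ by Lemma~\ref{lem:size}, so we can reverse the first five entries of~\eqref{eq:F} and define
\begin{equation}
\label{eq:P}
P(x):=\big(a(y),\;\;b_3,a_2,b_2,a_1,b_1,\;\;a_3,b_4,a_4,\ldots,b_\lambda,a_\lambda,\;\;b(\rho(y))\big),
\end{equation}
where the third group is just $a_3$ if $\lambda=3$.
Within the groups we use all edges of~$F(O)$ other than $\{a_\lambda,b_1\}=e(x)$ and $\{b_3,a_3\}=g(\rho^3(x))$.
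The three steps between the groups are edges of~$N_n$, because
\begin{equation}
\label{eq:new}
\begin{aligned}
a(y)\to b_3&:&\quad 101u0v0&\sim 101u1v0=\sigma^3(w101),\\
b_1\to a_3&:& 10w1&\sim 00w1=\sigma^2(w100),\\
a_\lambda\to b(\rho(y))&:& 110u0v0&\sim 111u0v0=\sigma(\rho(y)1).
\end{aligned}
\end{equation}
As $y\notin O$, the vertices in~\eqref{eq:P} are distinct.
\end{proof}

Order the orbits of~$\rho$ as $O_1,\ldots,O_K$ by their lexicographically smallest words, where $0<1$.
The smallest word in~$D_n$ is $(10)^n$, so $O_1=S$.

\begin{lemma}
\label{lem:descent}
For every $j\geq 2$ there is a gluing pair $(x_j,y_j)$ with $x_j\in O_j$ and $y_j\in O_1\cup\cdots\cup O_{j-1}$.
\end{lemma}

\begin{proof}
The smallest word~$x$ of~$O_j$ is not $(10)^n$, so it contains~$11$, and we can write $x=\beta\,110\,\gamma$.
Let $y:=\beta\,101\,\gamma$.
Both $x$ and~$y$ arise by inserting $10$ into the Dyck word $\beta1\gamma$.
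So $y$ is a Dyck word, and as it is smaller than~$x$, it lies in an earlier orbit.

Inserting $10$ does not change how the other bits are matched.
Thus, if $\beta$ is nonempty, the $0$ that matches the first bit lies in $\beta$ or~$\gamma$, at the same place in $x$ and~$y$.
It follows that $\rho(x)=\beta'\,110\,\gamma'$ and $\rho(y)=\beta'\,101\,\gamma'$ with $|\beta'|=|\beta|-1$.
After $|\beta|$ applications of~$\rho$ the prefix is empty, and the two words form a gluing pair.
\end{proof}

\begin{proposition}
\label{prop:ham}
The graph $N_n$ has a Hamilton cycle that contains the edge $g(x)$ for every $x\in D_n$ that ends with~$00$.
\end{proposition}

\begin{proof}
For $j=1,\ldots,K$ we construct a cycle~$H_j$ on the vertex set of $F(O_1)\cup\cdots\cup F(O_j)$ that contains all edges of these basic cycles, except possibly
\[
e(x_i),\quad e(y_i),\quad g(\rho^3(x_i))\qquad\text{for }2\leq i\leq j.
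\]
We start with $H_1:=F(S)$.
Let $j\geq 2$.
The edge $e(y_j)$ lies on one of $F(O_1),\ldots,F(O_{j-1})$.
For $2\leq i<j$ we have $y_j\neq x_i$, as their second bits differ, and $y_j\neq y_i$, as $x_j\neq x_i$.
So $e(y_j)$ is an edge of~$H_{j-1}$.
Replacing it by the path $P(x_j)$ from Lemma~\ref{lem:path} gives~$H_j$.
Since all words $\rho^3(x_i)$ end with~$10$, the cycle $H_K$ is as required.
\end{proof}

\section{Switches}
\label{sec:switch}

In this section we find edges of our Hamilton cycle that admit two shifts, and we use them to meet the hypothesis of Lemma~\ref{lem:lift}.

\subsection{Construction of switches}

Let $d<m$ be a divisor of~$m$, and write $m=(2k+1)d$ with $k\geq 1$.
We define
\[
\tau_d:=(z1)^k(z0)^kz,\qquad\text{where } z:=1^{(d-1)/2}0^{(d-1)/2}.
\]

\begin{lemma}
\label{lem:switch}
The words $\tau_d$ are distinct elements of~$D_n$, and $\tau_d$ ends with~$00$ unless $d=3$.
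The step from $a(\tau_d)$ to $b(\tau_d)$ admits the shifts $0$ and~$d$, and the opposite step admits $0$ and~$-d$.
\end{lemma}

\begin{proof}
The word $\tau_d$ has length $m-1$ and arises from $1^k0^k$ by inserting copies of the Dyck word~$z$, so $\tau_d\in D_n$.
We have $\tau_1=1^n0^n$.
For $d>1$, the word $\tau_d$ starts with exactly $(d-1)/2<n$ ones and ends with $(d-1)/2$ zeros.
This proves the first sentence.
The second follows from $\tau_d0\sim\tau_d1$ and
\[
\tau_d0=(z1)^k(z0)^{k+1}\sim(z1)^{k+1}(z0)^k=\sigma^d(\tau_d1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
For $n=1$, apply to $1100$ the flip sequence $21\;32\;13$ if $s=1$, and $31\;23\;12$ if $s=2$.

Let $n\geq 2$, let $p_1>p_2>\cdots>p_\omega$ be the prime factors of~$m$, and put $d_i:=p_1\cdots p_{i-1}$ for $i=1,\ldots,\omega$, so $d_1=1$.
These are distinct proper divisors of~$m$.
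None of them is~$3$, because $m$ is odd and so $3$ can only be the last prime in the list.
By Lemma~\ref{lem:switch}, the edges $g(\tau_{d_i})$ are therefore distinct edges of the Hamilton cycle from Proposition~\ref{prop:ham}.
Direct this cycle, and choose the shift~$0$ on these edges and any admissible shifts on the others.

Now go through $i=1,\ldots,\omega$.
If the current sum of shifts is divisible by~$p_i$, change the shift on $g(\tau_{d_i})$ from $0$ to $d_i$ or~$-d_i$, according to its direction.
As $d_i$ is divisible by $p_1,\ldots,p_{i-1}$ but not by~$p_i$, this makes the sum nonzero modulo~$p_i$ and leaves it unchanged modulo the earlier primes.
In the end the sum is coprime to~$m$, and Lemma~\ref{lem:lift} applies.
\end{proof}

For example, for $n=3$ there are two orbits, and the gluing pair is $(110010,101010)$.
Starting from $1010100$ and using the shifts in~\eqref{eq:new}, the Hamilton cycle gives the flips $4123126435$, which lead to $\sigma^5(1010100)$.
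No switch is needed.
Multiplying all positions by $5^{-1}=3$ modulo~$7$ yields the block $\alpha_0=5362364521$ for $s=1$, with starting combination $11110000$.

\section{Efficient computation}
\label{sec:algo}

In this section we choose the gluing operations so that the sum of the shifts is known in advance.
We may assume that $n\geq 3$.
We call the direction of a basic cycle given by~\eqref{eq:F} \emph{forward}.
We give the forward edges $g(x)$ and $e(x)$ the shifts $0$ and~$1$, the backward ones the shifts $0$ and~$-1$, and the three steps in~\eqref{eq:new} the shifts $3$, $2$ and~$1$.

\subsection{Left and right moves}

A word $x\in D_n$ encodes the walk around an ordered rooted tree with $n$ edges, with $1$ for the first and $0$ for the second traversal of an edge.
We call these two traversals the \emph{sides} of the edge.
The map~$\rho$ advances the start of the walk by one side.
An orbit is thus an unrooted \emph{plane tree}~$T$, and $S$ is the star.
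We write $\lambda(T)$ for the size of the orbit.
Associating $e(x)$ with the first side of the walk~$x$ identifies the $e$-edges of~$F(T)$ with the sides of~$T$, up to rotational symmetries of~$T$.

In a gluing pair $(x,y)$, let $q$ be the root of~$x$, let $p$ be its first child, and let $\ell$ be the first child of~$p$, which is a leaf.
The tree~$y$ arises by detaching $\ell$ from~$p$ and attaching it to~$q$ immediately before~$p$.
We call this a \emph{left move} from the plane tree~$T$ of~$x$ to the plane tree~$T'$ of~$y$.
If $T\notin\{S,T'\}$, then the directed path~\eqref{eq:P} has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=9mm]
\item Its inner vertices are those of~$F(T)$.
It leads from the tail to the head of a forward $e$-edge of~$F(T')$, called its \emph{target}, which is a side of the edge $q\ell$ of~$T'$.
\item It traverses forward all $e$-edges of~$F(T)$ that are not sides of $qp$ or~$p\ell$.
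If $1w0$ is $T$ rooted at~$\ell$, then it traverses $g(1w0)$ backward, and it traverses forward all $g$-edges of~$F(T)$ other than $g(10w)$, $g(1w0)$ and $g(w10)$.
\item The sum of its shifts is $(3+2+1)-2+(\lambda(T)-3)=\lambda(T)+1$.
\end{enumerate}

A \emph{right move} is the mirror image of a left move: $\ell$ is the last child of~$p$, and it is attached to~$q$ immediately after~$p$.
It also has a path with properties (a)--(c).
Indeed, let $X^*$ be the reversed and complemented string~$X$.
On Dyck words, this operation reflects the tree.
On~$M_n$ it is an automorphism, and
\[
(x0)^*=\sigma(x^*1),\qquad (x1)^*=\sigma(x^*0),\qquad \sigma(X)^*=\sigma^{-1}(X^*),\qquad \rho(\rho(x)^*)=x^*.
\]
So applying $*$ to a step and then reversing its direction preserves its shift, and it maps the forward edges $g(x)$ and $e(x)$ to the forward edges $g(x^*)$ and $e(\rho(x)^*)$.
Doing this to the path of the left move in the reflected tree gives the required path.

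The target is the side directed towards~$\ell$ for a left move, and away from~$\ell$ for a right move.
Hence the target determines the move, and undoing the move recovers~$T$.

\subsection{Selecting the moves}

A \emph{centroid} of~$T$ is a vertex whose removal leaves components with at most $(n+1)/2$ vertices.
By a theorem of Jordan~\cite{Jor69}, if an edge splits~$T$ into two halves of equal size, then its ends are the only centroids, and otherwise the centroid is unique.
The \emph{depth} of a vertex is its distance to the nearest centroid.
The \emph{parent} of a vertex of positive depth is its neighbor of smaller depth, and two centroids count as parents of each other.
The \emph{children} of a vertex that has a parent are its other neighbors, in the order in which the walk visits them after arriving from the parent.

Let $T\neq S$, let $h$ be the maximum depth in~$T$, and let $p$ be the parent of a vertex of depth~$h$, with ties broken by a fixed rooting of~$T$.
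As $T$ is not the star, $p$ has a parent~$q$.
Neither $p$ nor~$q$ is a leaf, and all children of~$p$ are leaves.
We \emph{select} a leaf~$\ell$ and a move as follows:
\begin{quote}
If $h$ is even, apply a left move to the first child of~$p$.\\
If $h$ is odd, apply a right move to the last child of~$p$.
\end{quote}
We write $T'$ for the resulting tree and $P_T$ for the path of this move.

\begin{lemma}
\label{lem:select}
Iterating $T\mapsto T'$ leads from every plane tree to the star.
If $T'\neq S$, then the moved leaf~$\ell$ is not the selected leaf of~$T'$, even up to rotational symmetry.
\end{lemma}

\begin{proof}
If $h=1$, then $T$ consists of two equal stars joined at their centers $p$ and~$q$.
In this case $q$ is the unique centroid of~$T'$.
It is adjacent to~$\ell$, whereas a selected leaf is never adjacent to a unique centroid.

If $h\geq 2$, then the move does not increase the maximum size of a component left by removing a centroid, and it preserves the two halves if there are two centroids.
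So the centroids stay the same, and the depth of~$\ell$ drops to $h-1$.
To be selected in~$T'$, the leaf~$\ell$ would have to be the last child of~$q$ if $h$ is even, and the first child if $h$ is odd.
These conditions are invariant under rotational symmetries.
They fail, because $\ell$ is followed by~$p$ in the first case and preceded by~$p$ in the second.

Each move either reduces the number of centroids, or keeps it and reduces the sum of all depths.
So the iteration stops, and it can only stop at the star.
\end{proof}

\begin{proposition}
\label{prop:directed}
Start with the forward cycle~$F(S)$, and replace the target of~$P_T$ by~$P_T$ for all $T\neq S$, treating $T'$ before~$T$.
The result is a directed Hamilton cycle~$H$ of~$N_n$ whose shifts add up to the Catalan number $C_n=|D_n|$.
It traverses $g(\tau_1)$ backward, and $g(\tau_d)$ forward for all proper divisors $d\geq 5$ of~$m$.
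\end{proposition}

\begin{proof}
The target of~$P_T$ is a side of the edge at the leaf~$\ell$ in~$T'$.
By Lemma~\ref{lem:select} and~(b), it is traversed forward by~$P_{T'}$, or by $F(S)$ if $T'=S$.
No other tree has the same target.
So the target is present and directed forward when we come to~$T$.
Replacing it reverses no other step, and by~(c) it adds $\lambda(T)$ to the sum of shifts.
The initial sum is $2=\lambda(S)$, so the final sum is $\sum_T\lambda(T)=|D_n|$.

The last claim follows from~(b), as no $g$-edge is a target.
Indeed, $\tau_1=1^n0^n$ is the path rooted at either of its leaves.
For $d\geq 5$, the word $\tau_d$ starts with~$11$, ends with~$00$ and has the nonempty proper Dyck prefix~$z$, so it has none of the forms $10w$, $w10$, $1w0$ with $w\in D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo}}

As usual, an integer with $\cO(\log n)$ bits takes one unit of memory.
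We use Booth's algorithm~\cite{Boo80}, which finds the lexicographically smallest rotation of a sequence in linear time.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We first compute $C_n$ modulo~$m$ in time $\cO(n^2)$ from the recurrence $C_{i+1}=\sum_{j=0}^{i}C_jC_{i-j}$.
By Proposition~\ref{prop:directed} and Lemma~\ref{lem:switch}, using the switch $g(\tau_d)$ changes the sum of shifts along~$H$ by $+1$ if $d=1$, and by $-d$ if $d\geq 5$.
We can thus go through the primes as in the proof of Theorem~\ref{thm:star}, and record the switches used, the final sum~$t$, and $c=st^{-1}$.

We then follow the proof of Lemma~\ref{lem:lift}, storing only the current representative and the sum of the shifts so far.
From these and~$c$, the current combination is obtained in time~$\cO(n)$.
It remains to find the next step of~$H$ and its shift in time~$\cO(n)$.

The selected move of a tree can be computed in time~$\cO(n)$ from any word in its orbit.
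Centroids and depths are found from subtree sizes.
To fix a rooting, record for each side how far the walk has to continue, cyclically, to reach the other side of the same edge.
This sequence determines the word and is rotated by~$\rho$, so its smallest rotation singles out a word in the orbit.

Now let $T$ be the tree of the current necklace.
The path~$P_T$ deviates from the forward cycle~$F(T)$ at a bounded number of vertices, so a bounded number of word comparisons gives the next step on~$P_T$, or on $F(S)$ if $T=S$.
If this step is a forward $e$-edge that is a side of an edge at a leaf, we undo the corresponding move to obtain the only tree~$U$ that could have it as its target.
If $U\neq S$ and the selected move of~$U$ does have this target, we take the first step of~$P_U$ instead.
If the step is an edge~$g(x)$, then the initial run of ones in~$x$ determines the only~$d$ for which $x=\tau_d$ is possible, and one comparison decides whether a recorded switch applies.
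All of this takes time and memory~$\cO(n)$.
\end{proof}

\begin{thebibliography}{MMM22}

\bibitem[Als89]{Als89}
B.~Alspach.
Lifting Hamilton cycles of quotient graphs.
\emph{Discrete Math.}, 78:25--36, 1989.

\bibitem[Boo80]{Boo80}
K.~S. Booth.
Lexicographically least circular substrings.
\emph{Inform. Process. Lett.}, 10:240--242, 1980.

\bibitem[BW84]{BW84}
M.~Buck and D.~Wiedemann.
Gray codes with restricted density.
\emph{Discrete Math.}, 48:163--171, 1984.

\bibitem[Dej24]{Dej24}
I.~J. Dejter.
An alternate form of Merino-Mi\v{c}ka-M\"utze's approach to a combinatorial generation problem of Knuth.
arXiv:2403.05643, 2024.

\bibitem[DM47]{DM47}
A.~Dvoretzky and T.~Motzkin.
A problem of arrangements.
\emph{Duke Math. J.}, 14:305--313, 1947.

\bibitem[Dzo26]{Dzo26}
C.~Dzoba.
Optimal single-track Gray codes from Gray-ordered necklaces.
arXiv:2610.24758, 2026.

\bibitem[GMN18]{GMN18}
P.~Gregor, T.~M\"utze, and J.~Nummenpalo.
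A short proof of the middle levels theorem.
\emph{Discrete Anal.}, Paper No.~8, 12~pp., 2018.

\bibitem[Hav83]{Hav83}
I.~Havel.
Semipaths in directed cubes.
In \emph{Graphs and other combinatorial topics (Prague, 1982)}, pages 101--108. Teubner, Leipzig, 1983.

\bibitem[Jor69]{Jor69}
C.~Jordan.
Sur les assemblages de lignes.
\emph{J. Reine Angew. Math.}, 70:185--190, 1869.

\bibitem[Knu11]{Knu11}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~4A: Combinatorial Algorithms, Part~1}.
Addison-Wesley, 2011.

\bibitem[KT88]{KT88}
H.~A. Kierstead and W.~T. Trotter.
Explicit matchings in the middle levels of the Boolean lattice.
\emph{Order}, 5:163--171, 1988.

\bibitem[MMM22]{MMM22}
A.~Merino, O.~Mi\v{c}ka, and T.~M\"utze.
On a combinatorial generation problem of Knuth.
\emph{SIAM J. Comput.}, 51:379--423, 2022. arXiv:2007.07164.

\bibitem[M\"ut16]{Mut16}
T.~M\"utze.
Proof of the middle levels conjecture.
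\emph{Proc. Lond. Math. Soc.}, 112:677--713, 2016.

\bibitem[M\"ut23]{Mut23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem[M\"ut24]{Mut24}
T.~M\"utze.
A book proof of the middle levels theorem.
\emph{Combinatorica}, 44:205--208, 2024. arXiv:2306.13019.

\end{thebibliography}

\end{document}
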